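\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[unicode]{hyperref}
\newcommand\A{\mathbb{A}}
\newcommand\GL{\mathrm{GL}}
\newcommand\LL{\mathcal{L}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\def\e{\varepsilon}
\DeclareMathOperator{\sym}{sym}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Zero-Free Regions for the Symmetric Ninth Power]{Standard Zero-Free Regions for the Symmetric Ninth Power and for Rankin--Selberg $L$-Functions with a Polarisable Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a standard zero-free region in the $t$-aspect for the symmetric ninth power $L$-function of a cuspidal representation of $\GL_2$ over a number field, assuming a weak form of the Ramanujan conjecture. The region previously known, obtained from Eisenstein series on $E_8$, has width a negative power of $|t|$. We also prove, unconditionally and in all aspects, a standard zero-free region for $L(s,\pi \times \pi')$ when $\pi$ is arbitrary and $\pi'$ is conjugate self-dual up to a twist.
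\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$. By a \emph{cuspidal representation} of $\GL_n(\A_F)$ we mean a unitary cuspidal automorphic representation whose central character is trivial on the diagonal copy of the positive reals. Hecke characters are normalised in the same way. We write $\qq(\pi)$ for the analytic conductor of $\pi$, and $s = \sigma + it$. A zero-free region is \emph{standard} if it has the shape
\[\sigma \geq 1 - \frac{c}{\log(|t| + 3)}\]
found by de la Vall\'{e}e Poussin for $\zeta(s)$.

There are two general ways to show that an automorphic $L$-function does not vanish at the edge of the critical strip. The first, that of de la Vall\'{e}e Poussin, rests on an auxiliary Euler product with nonnegative coefficients. For the Rankin--Selberg $L$-function $L(s,\pi \times \pi')$, it gives a standard region when both factors are self-dual \cite{Mor}, and when one of them is \cite[Appendix]{Hum}. Improving on Goldfeld and Li \cite{GoLi}, Humphries \cite{Hum} treated the case $\pi' \cong \widetilde{\pi}$ for $\pi$ tempered outside a set of primes of density zero. Humphries and Thorner \cite{HuTh} removed this hypothesis, and Wattanawanichkul \cite{Wat} covered every self-dual $L(s,\pi \times \pi')$. For a general pair, the best effective regions have width a negative power of the conductor \cite{Bru}. The best ineffective ones, due to Harcos and Thorner \cite{HaTh} and Thorner \cite{Tho}, have width $\gg_{\e} (|t| + 3)^{-\e}$.

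The second way is the Langlands--Shahidi method \cite{Sha81}, which uses Eisenstein series and applies to many more $L$-functions. Following Sarnak \cite{Sar}, Gelbart and Lapid \cite{GeLa} made it quantitative. For each $L$-function accessible by this method, they obtain constants $c, N > 0$ such that, for $|t| \geq 1$,
\begin{equation}\label{GeLabound}
L(s) \neq 0 \quad \text{for } \sigma \geq 1 - \frac{c}{|t|^N}, \qquad |L(1 + it)| \gg \frac{1}{|t|^N}.
\end{equation}

The standard example separating the two methods is the symmetric ninth power $L$-function of a Maa\ss{} cusp form. Let $\pi$ be a cuspidal representation of $\GL_2(\A_F)$. The lifts $\sym^a \pi$ are automorphic for $a \leq 4$ \cite{GJ,KS1,Kim03}, so $L(s,\pi,\sym^k)$ is a quotient of Rankin--Selberg $L$-functions for $k \leq 8$. Kim and Shahidi \cite{KS2} continued $L(s,\pi,\sym^9)$ meromorphically by means of an Eisenstein series on $E_8$. No continuation is known in general for any $k \geq 10$. The usual auxiliary products for $\sym^9$ involve $\sym^{10}$ or higher powers, so they are unavailable even if the Ramanujan conjecture is assumed. As far as we know, \eqref{GeLabound} has remained the best result for $\sym^9$, with or without that conjecture.

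Our main result is that positivity nevertheless gives a standard region. We say that $\pi$ is of \emph{general type} if $\sym^a \pi$ is cuspidal for $a \leq 4$. By \cite{KS2}, this excludes only the dihedral, tetrahedral, and octahedral representations.

\begin{theorem}\label{mainthm}
Let $\pi$ be a cuspidal representation of $\GL_2(\A_F)$ of general type, with Hecke eigenvalues $\lambda_{\pi}(\pp)$, and let $\chi$ be a Hecke character. Let $S$ be a finite set of places containing the archimedean places and those at which $\pi$ or $\chi$ ramifies. Suppose that
\begin{equation}\label{hyp}
\sum_{\substack{\pp \notin S \\ |\lambda_{\pi}(\pp)| > 2}} \frac{|\lambda_{\pi}(\pp)|^9 \log N(\pp)}{N(\pp)^{\sigma}} = o\left(\frac{1}{\sigma - 1}\right) \qquad \text{as } \sigma \to 1^+.
\end{equation}
Then there is a constant $c_{\pi,\chi} > 0$ such that $L^S(s,\pi,\sym^9 \otimes \chi)$ has neither zeroes nor poles in the region
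\begin{equation}\label{mainregion}
\sigma \geq 1 - \frac{c_{\pi,\chi}}{\log(|t| + 3)}, \qquad |t| \geq 1.
\end{equation}
In this region, for every $\e > 0$,
\begin{equation}\label{mainbound}
\frac{1}{(\log(|t| + 3))^{2 + \e}} \ll_{\pi,\chi,S,\e} \left|L^S(s,\pi,\sym^9 \otimes \chi)\right| \ll_{\pi,\chi,S,\e} (\log(|t| + 3))^{2 + \e}.
\end{equation}
\end{theorem}

\begin{remark}
The sum in \eqref{hyp} runs over the primes at which $\pi$ is not tempered, so it is empty under the Ramanujan conjecture. The hypothesis is a weighted version of the density zero hypothesis of \cite{GoLi,Hum}. Since $\lambda_{\pi}(\pp) \ll N(\pp)^{7/64}$ \cite{Kim03,BB}, it holds whenever there are $O(X^{\theta})$ nontempered primes of norm at most $X$ for some $\theta < 1/64$. For holomorphic newforms, $\sym^9 \pi$ is automorphic \cite{NT} and the theorem is not new. Its content lies with Maa\ss{} forms and other noncohomological representations.
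\end{remark}

Theorem \ref{mainthm} gives a prime number theorem with the classical error term, where the region \eqref{GeLabound} saves only a power of $\log X$.

\begin{corollary}\label{PNTcor}
In the setting of Theorem \ref{mainthm}, suppose that $\pi$ is tempered at every $\pp \notin S$. Let $r$ be the order of the pole of $L^S(s,\pi,\sym^9 \otimes \chi)$ at $s = 1$, which is conjecturally $0$. Then for some $c > 0$ depending on $\pi$ and $\chi$,
\[\sum_{\substack{N(\pp) \leq X \\ \pp \notin S}} \lambda_{\pi}(\pp^9) \chi(\pp) \log N(\pp) = rX + O_{\pi,\chi,S}\left(X e^{-c\sqrt{\log X}}\right).\]
\end{corollary}

The idea behind Theorem \ref{mainthm} is to use a nonnegative polynomial that is not a sum of squares. At a tempered prime, the Hecke eigenvalue is a unit multiple of some $x \in [-2,2]$, so $(2 \pm x) V(\pm x)^2 \geq 0$ for every real polynomial $V$. If $V$ is quartic, these expressions have degree nine and involve no unknown $L$-function. We choose $V$ optimally and pair the two signs with the two polynomials $3 \pm 4\cos\phi + \cos 2\phi$. In the resulting inequality, the pole at $s = 1$ has weight $36$, while a zero near $1 + it$ has weight $40$.

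The optimal $V$ is the one from Gauss--Radau quadrature. The use of polynomials of one sign on $[-2,2]$ to extract information from finitely many symmetric powers goes back at least to Serre \cite[Appendix]{Sha94}. From the Eisenstein series we need only meromorphic continuation and polynomial growth, and not the nonvanishing that it provides.

Our second result is unconditional and concerns Rankin--Selberg $L$-functions of arbitrary degree. For an automorphism $\iota$ of $F$, let $\pi^{\iota}$ denote the corresponding conjugate of $\pi$. We call $\pi$ \emph{polarisable} if $\widetilde{\pi} \cong \pi^{\iota} \otimes \eta$ for some $\iota$, possibly the identity, and some Hecke character $\eta$. Cuspidal representations obtained by base change from unitary groups are polarisable, and are usually not self-dual.

\begin{theorem}\label{secondthm}
Let $\pi$ and $\pi'$ be cuspidal representations of $\GL_n(\A_F)$ and $\GL_{n'}(\A_F)$. Suppose that there is a cuspidal representation $\pi^*$ of $\GL_n(\A_F)$ such that
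\begin{equation}\label{star}
L(s,\widetilde{\pi} \times \widetilde{\pi}') = L(s,\pi^* \times \pi').
\end{equation}
Then there is an effective constant $c = c(n,n',F) > 0$ such that $L(s,\pi \times \pi')$ has at most one zero in the region
\[\sigma \geq 1 - \frac{c}{\log\left(\qq(\pi) \qq(\pi^*) \qq(\pi') (|t| + 3)\right)}.\]
If this zero exists, then it is real and simple, and $\pi^* \cong \pi$. Such a $\pi^*$ exists in each of the following cases:
\begin{enumerate}
\item[(i)] $\pi'$ is polarisable and $\pi$ is arbitrary;
\item[(ii)] $\pi$ is arbitrary and $\pi' \cong \widetilde{\pi}^{\iota} \otimes \eta$ for some $\iota$ and $\eta$.
\end{enumerate}
\end{theorem}

After exchanging $\pi$ and $\pi'$ if necessary, condition \eqref{star} contains all the cases listed above: one takes $\pi^* = \widetilde{\pi}$ if $\pi'$ is self-dual, and $\pi^* = \pi$ if $L(s,\pi \times \pi')$ is self-dual. The cases with $\iota$ nontrivial appear to be new. The proof is short. It uses the auxiliary representation of Brumley \cite[Appendix]{Hum} with $\pi^*$ in place of $\widetilde{\pi}$, and is a form of the Landau--Page argument; cf.~\cite{HR,Tho}.

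\begin{corollary}\label{towercor}
Suppose that there is a tower $F = F_0 \subset \cdots \subset F_m$ of cyclic extensions of prime degree such that every cuspidal constituent of the base change of $\pi'$ to $F_m$ is polarisable. Then for every cuspidal representation $\pi$, there is a constant $c_{\pi,\pi'} > 0$ such that
\[|L(s,\pi \times \pi')| \gg_{\pi,\pi'} \frac{1}{\log(|t| + 3)} \qquad \text{for } \sigma \geq 1 - \frac{c_{\pi,\pi'}}{\log(|t| + 3)}, \quad |t| \geq 1.\]
\end{corollary}

\begin{remark}
These results fall short of the main problem left open in \cite{Hum}, which is to prove a standard region for $L(s,\pi \times \pi')$ with no condition on the pair. Nor are we able to remove hypothesis \eqref{hyp} from Theorem \ref{mainthm}.
\end{remark}

\section{Positivity}

Let $U_k$ be the monic polynomial of degree $k$ determined by
\[U_k(u + u^{-1}) = u^k + u^{k - 2} + \cdots + u^{-k},\]
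so that $U_k(2\cos\theta) = \sin((k + 1)\theta)/\sin\theta$. We have the Clebsch--Gordan rule
\begin{equation}\label{CG}
U_a U_b = U_{a + b} + U_{a + b - 2} + \cdots + U_{|a - b|}.
\end{equation}
Define
\[V(x) = \frac{5x^4 - 4x^3 - 12x^2 + 6x + 3}{5}, \qquad R(x) = (2 + x) V(x)^2 = \sum_{k = 0}^{9} c_k U_k(x).\]

\begin{lemma}\label{polylemma}
We have $c_9 = 1$ and $c_0 = 6/5$. For real $x$ and $\phi$ and either choice of sign, the function
\[Q_{\pm}(x,\phi) = (6 + 2\cos 2\phi) \sum_{k \text{ even}} c_k U_k(x) \pm 8\cos\phi \sum_{k \text{ odd}} c_k U_k(x)\]
is nonnegative if $|x| \leq 2$, and is $O(|x|^9)$ if $|x| > 2$.
\end{lemma}

\begin{proof}
Direct expansion shows that
\[5V = 5U_4 - 4U_3 + 3U_2 - 2U_1 + U_0, \qquad 5(2 + x)V = 5U_5 + 6U_4.\]
Multiplying these and using \eqref{CG}, we obtain
\[25R = 25U_9 + 10U_8 + 16U_7 + 18U_6 + 9U_5 + 24U_4 + 4U_3 + 28U_2 + U_1 + 30U_0,\]
which gives $c_9$ and $c_0$. As $U_k(-x) = (-1)^k U_k(x)$, we have
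\[Q_{\pm}(x,\phi) = (3 \pm 4\cos\phi + \cos 2\phi) R(x) + (3 \mp 4\cos\phi + \cos 2\phi) R(-x).\]
The trigonometric factors equal $2(1 \pm \cos\phi)^2$ and $2(1 \mp \cos\phi)^2$, and both $R(x)$ and $R(-x)$ are nonnegative on $[-2,2]$. The bound for $|x| > 2$ is clear.
\end{proof}

\begin{remark}
The constant $c_0$ is the integral of $R$ against the Sato--Tate measure. The quartic $V$ is orthogonal to all cubics for $2 + x$ times that measure, so it minimises $c_0$ among monic quartics. The argument below needs $6c_0 < 8$.
\end{remark}

We will combine this inequality with a standard lemma on logarithmic derivatives. From now on, we write
\[\LL = \log(|t| + 3).\]
Call an Euler product $G(s)$ \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(a)] The Dirichlet series for $\log G(s)$ converges absolutely for $\sigma > 1$, and $\frac{G'}{G}(s) \ll (\sigma - 1)^{-1}$ for $1 < \sigma \leq 2$.
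\item[(b)] For some $\kappa \in (0,1)$ and $A > 0$, the function $G(s)$ is meromorphic for $\sigma \geq 1 - \kappa$, and is holomorphic and $O(|t|^A)$ there once $|t|$ is large.
\end{enumerate}

\begin{lemma}\label{Landaulemma}
Let $G$ be admissible. Let $Z_t$ be the multiset of its zeroes $\rho$ with $|\rho - (1 + \kappa/8 + it)| \leq \kappa/2$. For $|t|$ large and $|\sigma - 1| \leq \kappa/8$,
\begin{equation}\label{partialfractions}
\frac{G'}{G}(s) = \sum_{\rho \in Z_t} \frac{1}{s - \rho} + O_G(\LL).
\end{equation}
If, moreover, $G$ has no zeroes with $\sigma \geq 1 - c/\LL$ and $|t|$ large, then $\frac{G'}{G}(s) \ll_{G,c} \LL$ for $\sigma \geq 1 - c/(3\LL)$ and $|t|$ large.
\end{lemma}

\begin{proof}
By (a), $|G(1 + \kappa/8 + it)| \gg 1$. So \eqref{partialfractions} follows from (b) and Landau's lemma \cite[Section 3.9, Lemma $\alpha$]{Tit}, applied to the disc of radius $\kappa$ about this point.

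For $\sigma \geq 1 + 1/\LL$, the second claim follows from (a). Otherwise, put $s_1 = 1 + 1/\LL + it$. Then (a) and \eqref{partialfractions} give
\[\sum_{\rho \in Z_t} \frac{1}{s_1 - \rho} \ll \LL.\]
Each $\rho \in Z_t$ has $\Re(\rho) \leq 1 - c/(2\LL)$. Hence $|s - \rho| \gg 1/\LL$, and so $|s_1 - \rho| \ll |s - \rho|$. It follows that
\[\left|\frac{1}{s - \rho} - \frac{1}{s_1 - \rho}\right| \ll \frac{1}{\LL |s_1 - \rho|^2} \leq \Re \frac{1}{s_1 - \rho}.\]
We sum this over $Z_t$ and apply \eqref{partialfractions} at $s$.
\end{proof}

A partial Rankin--Selberg $L$-function $L^S(s,\pi_1 \times \pi_2)$ of two cuspidal representations unramified outside $S$ is admissible. Property (b) is the convexity bound. Property (a) follows from the Cauchy--Schwarz inequality and the simple poles of $L^S(s,\pi_i \times \widetilde{\pi}_i)$ at $s = 1$. By the bounds towards the Ramanujan conjecture of \cite{LRS,MS}, each omitted nonarchimedean Euler factor is holomorphic, and bounded above and below, on a half-plane $\sigma \geq 1 - \kappa$.

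\section{Proof of Theorem \ref{mainthm}}

In this section, implied constants may depend on $\pi$, $\chi$, and $S$. We use Theorem \ref{secondthm}, whose proof in Section \ref{secondsect} is independent of what follows.

Let $\omega$ be the central character of $\pi$. For $\pp \notin S$, choose a square root $w_{\pp}$ of $\omega(\pp)$, and write the Satake parameters of $\pi$ as $w_{\pp} u_{\pp}^{\pm 1}$ with $|u_{\pp}| \geq 1$. Put
\[x_{\pp} = u_{\pp} + u_{\pp}^{-1}, \qquad z_{\pp} = w_{\pp}^9 \chi(\pp).\]
By unitarity, $x_{\pp}$ is real and $|z_{\pp}| = 1$, and we have $|x_{\pp}| = |\lambda_{\pi}(\pp)|$. If $|x_{\pp}| \leq 2$, then $|u_{\pp}| = 1$. Otherwise $u_{\pp}$ is real and $|u_{\pp}| \leq |x_{\pp}|$. In all cases, by \cite{BB},
\begin{equation}\label{KimSarnak}
|u_{\pp}|^9 \leq N(\pp)^{63/64}.
\end{equation}
In particular, we may enlarge $S$ without affecting the theorem.

For $0 \leq k \leq 9$ and $j \in \{0,1,2\}$ with $j \equiv k \pmod{2}$, define
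\[L_{k,j}(s) = L^S\left(s,\pi,\sym^k \otimes \omega^{\frac{9j - k}{2}} \chi^j\right) = \prod_{\pp \notin S} \prod_{i = 0}^{k} \left(1 - \frac{u_{\pp}^{k - 2i} z_{\pp}^j}{N(\pp)^s}\right)^{-1}\]
and
\[P_{k,j}(s) = \sum_{\pp \notin S} \frac{U_k(x_{\pp}) z_{\pp}^j \log N(\pp)}{N(\pp)^s}.\]
Neither depends on the choice of the $w_{\pp}$. The function in Theorem \ref{mainthm} is $L_{9,1}(s)$.

\begin{lemma}\label{primelemma}
Assume \eqref{hyp}. Then each $L_{k,j}$ has property \textup{(a)}, and for $\sigma > 1$,
\[-\frac{L_{k,j}'}{L_{k,j}}(s) = P_{k,j}(s) + O(1), \qquad \log L_{k,j}(s) = \sum_{\pp \notin S} \frac{U_k(x_{\pp}) z_{\pp}^j}{N(\pp)^s} + O(1).\]
\end{lemma}

\begin{proof}
The prime power $\pp^{\ell}$ contributes at most $10 |u_{\pp}|^{9\ell} N(\pp)^{-\ell\sigma} \log N(\pp)$ to the logarithmic derivative. By \eqref{hyp},
\[\sum_{\pp \notin S} \frac{|u_{\pp}|^9 \log N(\pp)}{N(\pp)^{\sigma}} \ll \frac{1}{\sigma - 1}\]
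for $1 < \sigma \leq 2$, which deals with $\ell = 1$. By \eqref{KimSarnak}, the terms with $\ell \geq 2$ are bounded by a constant multiple of the same sum at $\sigma = 65/64$. The logarithm is treated in the same way.
\end{proof}

\begin{lemma}\label{lowerlemma}
Assume \eqref{hyp}, and let $k \leq 8$. There is a constant $c > 0$ such that for $\sigma \geq 1 - c/\LL$ and $|t| \geq 1$, the function $L_{k,j}(s)$ has neither zeroes nor poles and satisfies
\[\frac{L_{k,j}'}{L_{k,j}}(s) \ll \LL.\]
Furthermore, for $1 < \sigma \leq 2$,
\begin{equation}\label{moments}
P_{0,0}(\sigma) = \frac{1}{\sigma - 1} + O(1), \qquad P_{k,0}(\sigma) = O(1) \quad \text{for } k \in \{2,4,6,8\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi = \omega^{(9j - k)/2} \chi^j$, and write $k = a + b$ with $a = \lceil k/2 \rceil$ and $b = \lfloor k/2 \rfloor$. By \eqref{CG},
\begin{equation}\label{quotient}
L_{k,j}(s) = \frac{L^S(s,(\sym^b \pi \otimes \xi) \times \sym^a \pi)}{L^S(s,(\sym^{b - 1} \pi \otimes \xi\omega) \times \sym^{a - 1} \pi)},
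\end{equation}
where the denominator is omitted if $b = 0$. All of these representations are cuspidal, since $a \leq 4$. The contragredient of $\sym^a \pi$ is $\sym^a \pi \otimes \omega^{-a}$, so Theorem \ref{secondthm}(i) applies to the numerator and to the denominator. The first claim now follows from Lemma \ref{Landaulemma} for $|t|$ large, and by compactness for the remaining $t$.

If $j = 0$, then $a = b$ and $\xi = \omega^{-a}$. The numerator and denominator in \eqref{quotient} are then each the convolution of a cuspidal representation with its contragredient, so each has a simple pole at $s = 1$. Together with Lemma \ref{primelemma}, this gives \eqref{moments}.
\end{proof}

The next lemma is the key step. What matters is that the constant $19/20$ is less than $1$.

\begin{lemma}\label{keylemma}
Assume \eqref{hyp}. There exists $\sigma_0 > 1$ such that for $1 < \sigma \leq \sigma_0$ and $|t| \geq 1$,
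\[\left|\Re P_{9,1}(\sigma + it)\right| \leq \frac{19}{20(\sigma - 1)} + O(\LL).\]
\end{lemma}

\begin{proof}
Define $\phi_{\pp}$ by $e^{i\phi_{\pp}} = z_{\pp} N(\pp)^{-it}$, and put
\[\Sigma_{\pm} = \sum_{\pp \notin S} \frac{Q_{\pm}(x_{\pp},\phi_{\pp}) \log N(\pp)}{N(\pp)^{\sigma}}.\]
By Lemma \ref{polylemma}, the tempered primes make a nonnegative contribution. By the same lemma and \eqref{hyp}, the other primes contribute $o(1/(\sigma - 1))$, uniformly in $t$. If $\sigma_0$ is close enough to $1$, we therefore have
\[\Sigma_{\pm} \geq -\frac{2}{5(\sigma - 1)}.\]
On the other hand, as $U_k(x_{\pp})$ is real,
\[\Sigma_{\pm} = \sum_{k \text{ even}} c_k \left(6P_{k,0}(\sigma) + 2\Re P_{k,2}(\sigma + 2it)\right) \pm 8 \sum_{k \text{ odd}} c_k \Re P_{k,1}(\sigma + it).\]
By Lemmata \ref{primelemma} and \ref{lowerlemma}, every term other than $P_{0,0}$ and $P_{9,1}$ is $O(\LL)$. Since $c_0 = 6/5$ and $c_9 = 1$,
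\[\Sigma_{\pm} = \frac{36}{5(\sigma - 1)} \pm 8\Re P_{9,1}(\sigma + it) + O(\LL).\]
Comparing the two estimates gives the result, with constant $38/40$.
\end{proof}

We now bring in the Langlands--Shahidi method. Let $\pi_1$ and $\pi_2$ be cuspidal representations of $\GL_4(\A_F)$ and $\GL_5(\A_F)$. The $L$-function $L^S(s,\pi_1 \otimes \pi_2,\mathrm{std} \otimes \wedge^2)$, of degree $40$, is the first one attached to the maximal Levi subgroup of type $A_3 \times A_4$ in $E_8$. This is the case $E_8 - 2$ of \cite{Sha88}; see also \cite{KS2,Kim05}. We use the following facts about it, for $S$ sufficiently large: it continues meromorphically to the complex plane, and in a half-plane $\sigma \geq 1 - \kappa$ it has finitely many poles and grows at most polynomially in $|t|$ away from them \cite{Sha88,GS,GeLa}.

Take $\pi_1 = \sym^3 \pi \otimes \omega^{-1} \chi$ and $\pi_2 = \sym^4 \pi$, and call the resulting $L$-function $E(s)$. The exterior square of $\sym^4$ has character $U_6 + U_2$ on $\mathrm{SL}_2$, and
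\[(U_6 + U_2) U_3 = U_9 + U_7 + 2U_5 + 2U_3 + U_1.\]
The scalar part of the Satake parameter is $w_{\pp}^8 \cdot w_{\pp}^3 \cdot w_{\pp}^{-2} \chi(\pp) = z_{\pp}$. Hence, as in \cite{KS2},
\begin{equation}\label{Efactorise}
E(s) = L_{9,1}(s) L_{7,1}(s) L_{5,1}(s)^2 L_{3,1}(s)^2 L_{1,1}(s).
\end{equation}
By the facts just quoted and Lemma \ref{primelemma}, $E$ is admissible.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{Efactorise} and Lemmata \ref{primelemma}, \ref{lowerlemma}, and \ref{keylemma},
\begin{equation}\label{Ebound}
\left|\Re \frac{E'}{E}(\sigma + it)\right| \leq \frac{19}{20(\sigma - 1)} + O(\LL)
\end{equation}
for $1 < \sigma \leq \sigma_0$ and $|t| \geq 1$. Fix $t$ and let $\sigma$ tend to $1$. We find that the order of $E$ at $1 + it$ has absolute value at most $19/20$, so it is zero. Thus $E$ has no zeroes or poles on the line $\sigma = 1$ with $|t| \geq 1$. By compactness, it remains to treat large $|t|$.

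Let $\beta + it$ be a zero of $E$ with $|t|$ large and $\beta \geq 1 - \kappa/8$. It belongs to $Z_t$. For $\sigma > 1$, every term of the sum in \eqref{partialfractions} has positive real part. Combining \eqref{partialfractions} and \eqref{Ebound}, we obtain a constant $B$ such that
\[\frac{1}{\sigma - \beta} \leq \frac{19}{20(\sigma - 1)} + B\LL \qquad \text{for } 1 < \sigma \leq \min\{\sigma_0, 1 + \kappa/8\}.\]
After increasing $B$ if necessary, we may take $\sigma = 1 + 1/(40B\LL)$. The right-hand side is then $39/(40(\sigma - 1))$, and so
\[1 - \beta \geq \frac{\sigma - 1}{39} = \frac{1}{1560B\LL}.\]
Therefore $E$ has a standard zero-free region, and Lemma \ref{Landaulemma} gives $\frac{E'}{E}(s) \ll \LL$ in a smaller region of the same shape. By \eqref{Efactorise} and Lemma \ref{lowerlemma}, the function $L_{9,1}$ has no zeroes or poles in a region \eqref{mainregion}, and in that region
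\begin{equation}\label{logderivative}
\frac{L_{9,1}'}{L_{9,1}}(s) \ll \LL.
\end{equation}

We turn to \eqref{mainbound}. For $x = 2\cos\theta$, we have $U_9(x) = 2\cos(5\theta) U_4(x)$, and hence
\[|U_9(x)| \leq 1 + U_4(x)^2 = 2 + U_2(x) + U_4(x) + U_6(x) + U_8(x).\]
Put $\sigma_1 = 1 + 1/\LL$. For $\sigma \geq \sigma_1$, Lemma \ref{primelemma} gives
\[\left|\log L_{9,1}(s)\right| \leq \sum_{\pp \notin S} \frac{1 + U_4(x_{\pp})^2}{N(\pp)^{\sigma_1}} + O\Bigg(1 + \sum_{\substack{\pp \notin S \\ |x_{\pp}| > 2}} \frac{|x_{\pp}|^9}{N(\pp)^{\sigma_1}}\Bigg).\]
Integrating \eqref{moments} and \eqref{hyp} from $\sigma_1$ to $2$ shows that this is at most $(2 + \e) \log \LL + O_{\e}(1)$. For the other points of \eqref{mainregion}, we integrate \eqref{logderivative} from $\sigma_1 + it$ to $s$. This changes $\log |L_{9,1}|$ by $O(1)$, and \eqref{mainbound} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{PNTcor}]
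The condition $|t| \geq 1$ may be replaced throughout by $|t| \geq t_1$ for any fixed $t_1 > 0$. So the only possible zero or pole of $L_{9,1}$ on the line $\sigma = 1$ is at $s = 1$. Temperedness bounds the coefficient of $-L_{9,1}'/L_{9,1}$ at $\pp^{\ell}$ by $10 \log N(\pp)$, and its coefficient at $\pp$ is $\lambda_{\pi}(\pp^9) \chi(\pp) \log N(\pp)$.

Apply Perron's formula, truncated at height $T = e^{\sqrt{\log X}}$, and move the contour to $\sigma = 1 - c'/\log T$ for a small constant $c' > 0$. The residue at $s = 1$ is $rX$. By \eqref{logderivative}, the error is
\[\ll X (\log X)^2 \left(T^{-1} + X^{-c'/\log T}\right).\]
The higher prime powers contribute $O(X^{1/2} \log X)$.
\end{proof}

\begin{remark}
The nontempered primes are the only obstacle to an unconditional result. Rankin--Selberg theory controls the eighth moment of $\lambda_{\pi}(\pp)$. This does not prevent a sparse set of primes with large eigenvalues from carrying a positive share of the ninth moment, and $Q_{\pm}$ can be negative at such primes.
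\end{remark}

\section{Proof of Theorem \ref{secondthm}}\label{secondsect}

Until the end of the proof of Theorem \ref{secondthm}, implied constants are effective and depend only on $n$, $n'$, and $F$. Put
\[\LL_t = \log\left(\qq(\pi) \qq(\pi^*) \qq(\pi') (|t| + 3)\right).\]
Let $S$ consist of the archimedean places and those at which one of $\pi$, $\pi^*$, $\pi'$ ramifies. Let $\pi_1$ and $\pi_2$ be among these three representations and their contragredients. For $\pp \notin S$, write $b_{\pi_i}(\pp^{\ell})$ for the sum of the $\ell$-th powers of the Satake parameters of $\pi_i$, so that $b_{\widetilde{\pi}_i} = \overline{b_{\pi_i}}$. For $\sigma > 1$, set
\[M(s,\pi_1 \times \pi_2) = \Re \sum_{\pp \notin S} \sum_{\ell \geq 1} \frac{b_{\pi_1}(\pp^{\ell}) b_{\pi_2}(\pp^{\ell}) \log N(\pp)}{N(\pp)^{\ell s}}.\]

\begin{lemma}\label{Hadamardlemma}
For $1 < \sigma \leq 2$,
\[M(s,\pi_1 \times \pi_2) = \mathbf{1}_{\pi_2 \cong \widetilde{\pi}_1} \Re \frac{1}{s - 1} - \sum_{\rho} \Re \frac{1}{s - \rho} + O(\LL_t),\]
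where $\rho$ runs over the nontrivial zeroes of $L(s,\pi_1 \times \pi_2)$. Each term of the sum over $\rho$ is positive.
\end{lemma}

\begin{proof}
Take real parts in the logarithmic derivative of the Hadamard factorisation \cite[Theorem 5.6]{IK}. By \cite{LRS,MS}, the poles of the local factors lie to the left of $\sigma = 1$ by a distance $\gg 1$. With the bounds for Rankin--Selberg conductors of \cite{BH} and \cite[Appendix]{Hum}, it follows that the conductor and the local factors in $S$ contribute $O(\LL_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secondthm}]
Let $\delta = 1$ if $\pi^* \cong \pi$, and let $\delta = 0$ otherwise. If $\pi' \cong \widetilde{\pi}$, then both sides of \eqref{star} have a pole, which forces $\delta = 1$.

Let $\beta + i\gamma$ be a nontrivial zero of $L(s,\pi \times \pi')$. By \eqref{star}, $\beta - i\gamma$ is a zero of $L(s,\pi^* \times \pi')$. For $0 < y \leq 1$, we expand the inequality
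\[\sum_{\pp \notin S} \sum_{\ell \geq 1} \left|b_{\pi}(\pp^{\ell}) N(\pp)^{-i\ell\gamma} + b_{\pi^*}(\pp^{\ell}) N(\pp)^{i\ell\gamma} + \overline{b_{\pi'}(\pp^{\ell})}\right|^2 \frac{\log N(\pp)}{N(\pp)^{\ell(1 + y)}} \geq 0.\]
Each of the three diagonal terms is at most $1/y + O(\LL_0)$. The cross terms are
\[2M(1 + y + i\gamma,\pi \times \pi') + 2M(1 + y - i\gamma,\pi^* \times \pi') + 2M(1 + y + 2i\gamma,\pi \times \widetilde{\pi}^*).\]
By Lemma \ref{Hadamardlemma}, there is a constant $B \geq 1$ such that
\begin{equation}\label{fourthree}
\frac{4}{y + 1 - \beta} \leq \frac{3}{y} + \frac{6\delta y}{y^2 + \gamma^2} + B\LL_{\gamma}.
\end{equation}
We argue in the same way with $|b_{\pi} + \overline{b_{\pi'}}|^2$ if $\pi' \ncong \widetilde{\pi}$, and with $|b_{\pi}|^2$ if $\pi' \cong \widetilde{\pi}$. After increasing $B$, this gives
\begin{equation}\label{onezero}
\sum_{\rho} \Re \frac{1}{1 + y - \rho} \leq \frac{1}{y} + B\LL_0,
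\end{equation}
where $\rho$ runs over the nontrivial zeroes of $L(s,\pi \times \pi')$.

Put $y_t = 1/(100B\LL_t)$, and call a zero $\beta + i\gamma$ \emph{close} if $1 - \beta < y_{\gamma}/7$. We take $B$ large enough that no trivial zero is close. For a close zero, take $y = y_{\gamma}$ in \eqref{fourthree}. The left-hand side exceeds $7/(2y)$. If $\delta = 0$ or $|\gamma| \geq 4y$, the right-hand side is at most $(3 + 6/17 + 1/100)/y$, which is smaller. Hence a close zero can exist only if $\pi^* \cong \pi$, and it then satisfies $|\gamma| < 4y_0$ and $1 - \beta < y_0/7$.

Now take $y = 20y_0$ in \eqref{onezero}. The right-hand side is $6/(5y)$, and each close zero contributes at least
\[\frac{y}{(1.01y)^2 + (0.2y)^2} > \frac{9}{10y}\]
to the left-hand side. So there is at most one close zero, counted with multiplicity. When $\pi^* \cong \pi$, the zeroes are symmetric about the real axis by \eqref{star}, so this zero is real.

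It remains to construct $\pi^*$ in cases (i) and (ii). A Rankin--Selberg $L$-function is unchanged if an automorphism of $F$ is applied to both factors, or if a twist is moved from one factor to the other. In case (i), write $\widetilde{\pi}' \cong \pi'^{\iota} \otimes \eta$. Then
\[L(s,\widetilde{\pi} \times \widetilde{\pi}') = L(s,(\widetilde{\pi} \otimes \eta) \times \pi'^{\iota}) = L\left(s,(\widetilde{\pi} \otimes \eta)^{\iota^{-1}} \times \pi'\right).\]
In case (ii), we have $\widetilde{\pi}^{\iota} \cong \pi' \otimes \eta^{-1}$, and so
\[L(s,\widetilde{\pi} \times \widetilde{\pi}') = L(s,\widetilde{\pi}^{\iota} \times \widetilde{\pi}'^{\iota}) = L(s,(\widetilde{\pi}'^{\iota} \otimes \eta^{-1}) \times \pi').\]
In each case, the first factor on the right is the required $\pi^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{towercor}]
We first obtain the zero-free region by induction on $m$. The case $m = 0$ is Theorem \ref{secondthm}(i). For $m \geq 1$, cyclic base change \cite{AC} gives, for $S$ sufficiently large,
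\[L^S(s,\pi_{F_1} \times \pi'_{F_1}) = \prod_{\eta} L^S(s,\pi \times (\pi' \otimes \eta)),\]
where $\eta$ runs over the characters attached to $F_1/F$. Every factor on the right is holomorphic for $s \neq 1$, so a nonreal zero of $L^S(s,\pi \times \pi')$ is a zero of the left-hand side. The left-hand side is a product of Rankin--Selberg $L$-functions of cuspidal constituents. The constituents of each base change are Galois conjugate to one another, so their central characters are again trivial on the positive reals. The inductive hypothesis applies to each pair of constituents.

Lemma \ref{Landaulemma} now bounds the logarithmic derivative of $L^S(s,\pi \times \pi')$ by $O_{\pi,\pi'}(\LL)$ in a standard region. For $\sigma \geq \sigma_1 = 1 + 1/\LL$, we have
\begin{align*}
\left|\log L^S(s,\pi \times \pi')\right| & \leq \frac{1}{2} \log L^S(\sigma_1,\pi \times \widetilde{\pi}) + \frac{1}{2} \log L^S(\sigma_1,\pi' \times \widetilde{\pi}') \\
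& = \log \LL + O_{\pi,\pi'}(1).
\end{align*}
Integrating the logarithmic derivative horizontally extends this bound to the rest of the region, which gives the result.
\end{proof}

\end{document}
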